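\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sd}{\textup{sd}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{Morse shellings out of lexicographic orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Welschinger, a discrete Morse function on a finite simplicial complex yields a Morse shelling of the second barycentric subdivision with one critical tile of index $k$ for each critical face of index $k$. We give a short self-contained proof. The facets of the subdivision are written as words and sorted lexicographically, and each tile is read directly from its word.
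\end{abstract}

\section{Introduction}

A handle decomposition builds a manifold piece by piece, and a shelling does the same for a simplicial complex, one facet at a time. Classical shellings impose strong restrictions on the topology. The Morse shellings of Salepci and Welschinger \cite{SaWel} allow a few more ways of attaching a facet, among which the critical tiles play the role of handles. They exist on all first barycentric subdivisions \cite{WelRel}, and they give rise to discrete Morse functions in the sense of Forman \cite{For}, see \cite{SaWel}. Our purpose is to give a simple proof of the following converse, which is Theorem 1.1 of \cite{Wel}.

\begin{theo}[Welschinger]
\label{maintheo}
For every discrete Morse function $f$ on a finite simplicial complex $K$, there exist a Morse shelling of the second barycentric subdivision $\sd^2(K)$ and an index-preserving bijection between its critical tiles and the critical faces of $f$.
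\end{theo}

The only earlier proof we know of is the one in \cite{Wel}. It splits Morse tiles as joins and computes their links. It then shells subdivided joins of tiles by two double inductions (Theorems 3.3 and 3.4 there) and refines the existence theorem of \cite{WelRel} (Theorem 3.5 there). Finally, it combines these results with Bj\"orner's shellings of subdivided spheres in order to shell the stars of $\sd^2(K)$ centered at the barycenters of the simplices of $K$.

We go through these stars in the same order, but need none of the intermediate results, because the shelling can be written down at once. A facet of the barycentric subdivision of a complex $X$ is a word in the vertices of $X$. Whatever the order on these vertices, the lexicographic order on words is a Morse shelling, and a simple test detects its critical tiles, see Theorem \ref{theolex}. For $X = \sd(K)$, the letters are the simplices of $K$. We sort the first letter by $f$ and the other ones by an explicit order which depends only on the first. The test then leaves exactly one critical tile for each critical face.

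As in \cite{Wel}, the proof has a relative form, see Remark \ref{finalremark}, and one gets the following special case.

\begin{cor}[Corollary 1.3 of \cite{Wel}]
\label{corcollapse}
If $K$ is collapsible, then $\sd^2(K)$ has a Morse shelling in which all tiles are regular except the first one, a closed simplex.
\end{cor}

The proof relies on no outside result, but its ideas have a history. Reading a lexicographic shelling from descents goes back to Bj\"orner \cite{Bjo}. Babson and Hersh \cite{BabHer}, following Billera and Hetyei, describe the faces added by a maximal chain of a poset, in any lexicographic order, as those which meet certain intervals of ranks, and they deduce discrete Morse functions. Our observation is that in the present case all these intervals but at most one are singletons, which is what a Morse tile requires. Our test comes from the matching by least vertices used by Kahle \cite{Kah}, an instance of the apparent pairs of Bauer \cite{Bau}. The matching of chains which appears in \S \ref{subsecmain} is the one by which Zhukova \cite{Zhu} transfers a discrete Morse function from $K$ to $\sd(K)$. What we add is that it comes from a lexicographic order, and hence from a Morse shelling of $\sd^2(K)$. For classical shellings of $\sd^2(K)$ obtained from collapses, under assumptions on all links, see \cite{MST}.

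Section \ref{sectiles} contains the definitions of discrete Morse functions and Morse tiles. In section \ref{secshellings}, we define Morse shellings, deduce Corollary \ref{corcollapse}, study lexicographic orders and prove Theorem \ref{maintheo}.

\section{Morse tiles}
\label{sectiles}

\subsection{Simplicial complexes and discrete Morse functions}
\label{subsecprelim}

We view a simplex as its set of vertices. Its {\it faces} are its subsets and its {\it ridges} are its faces of codimension one. The {\it facets} of a finite simplicial complex $K$ are its maximal simplices. Two simplices are {\it comparable} if one contains the other, and a {\it chain} is a set of pairwise comparable non-empty simplices. The chains of $K$ are the simplices of its {\it barycentric subdivision} $\sd(K)$.

Given $f : K \setminus \{\emptyset\} \to \R$, we call $(\theta, \tau)$ a {\it pair} if $\theta \subsetneq \tau$ and $f(\theta) \geq f(\tau)$. As in \cite{Wel}, $f$ is a {\it discrete Morse function} if every simplex is the first entry of at most one pair and the second entry of at most one pair. A non-empty simplex which lies in no pair is a {\it critical face}, and its {\it index} is its dimension. Note that in a pair $(\theta,\tau)$, the simplex $\theta$ is a ridge of $\tau$. Indeed, if $\theta \subsetneq \rho \subsetneq \tau$, then neither $(\theta, \rho)$ nor $(\rho, \tau)$ could be a pair, so that $f(\theta) < f(\rho) < f(\tau)$.

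\subsection{Morse tiles as sets of faces}
\label{subsectiles}

Removing some ridges from a simplex leaves the faces which contain all the opposite vertices. Definition 2.1 of \cite{Wel} and the terminology following it can thus be phrased in this way.

\begin{defi}
\label{deftiles}
A {\it Morse tile} on a non-empty simplex $F$ is a set of faces of one of the following two kinds, where $R \subset F$.

1) The {\it basic} tile $\{ S \subset F \mid R \subset S \}$. It is {\it critical} of index $0$ if $R = \emptyset$ (closed simplex), and of index $\dim (F)$ if $R = F$ (open simplex).

2) The tile $\{ S \subset F \mid R \subset S, \ S \not\subset M \}$, where $M \supset R$ is a face of $F$ of codimension at least two. It is {\it critical} of index $\# R$ if $M = R$.

All other Morse tiles are {\it regular}.
\end{defi}

\begin{lemma}
\label{lemmatile}
Let $R$ and $M$ be faces of $F$ with $R \cup M \neq F$. Then $\{ S \subset F \mid R \subset S, \ S \not\subset M \}$ is a Morse tile. It is critical if and only if $R = M$, and its index is then $\# M$.
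\end{lemma}

\begin{proof}
If $R \not\subset M$, this set is the basic tile defined by $R$, which is regular since $\emptyset \neq R \neq F$. If $R \subset M$ and $M$ is a ridge $F \setminus \{x\}$, it is the basic tile defined by $R \cup \{x\}$. The latter is critical exactly when $R = M$, with index $\dim (F) = \# M$. The remaining case is the second part of Definition \ref{deftiles}.
\end{proof}

\section{Lexicographic shellings of barycentric subdivisions}
\label{secshellings}

\subsection{Morse shellings}

\begin{defi}
\label{defshelling}
Given a total order on the facets of a finite simplicial complex, the {\it tile} of a facet is the set of its faces which lie in no earlier facet. The order is a {\it Morse shelling} if all these tiles are Morse tiles.
\end{defi}

This is Definition 3.1 of \cite{Wel}, the $p$-th term of the filtration being the union of the first $p$ facets. The empty face belongs to the first tile only, and this tile is critical of index zero with or without it. We may therefore disregard the empty face when we compute tiles.

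\begin{proof}[Proof of Corollary \ref{corcollapse}]
Build $K$ from a vertex by undoing elementary collapses. Let $f$ be $0$ on this vertex and $p$ on the two simplices added at the $p$-th step. This discrete Morse function has a single critical face, and Theorem \ref{maintheo} applies.
\end{proof}

\subsection{Lexicographic orders on first barycentric subdivisions}
\label{subseclex}

Let $X$ be a finite simplicial complex with a total order $<$ on its vertices. A {\it word} is a list $w = v_0 v_1 \dots v_n$ of the vertices of some facet of $X$, each taken once, in any order. The length may vary, since $X$ need not be pure. We identify $w$ with the maximal chain formed by the simplices $C_i = \{v_0, \dots, v_i\}$, so that the words are the facets of $\sd(X)$. No word is a proper prefix of another one, and the {\it lexicographic order} compares two words at the first position where they differ.

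For every non-empty simplex $C$ of $X$, we set
$$m(C) = \text{the least vertex } u \text{ such that } C \cup \{u\} \in X,$$
where $u$ is allowed to lie in $C$. We say that $C$ is {\it unmatched} if
\begin{equation}
\label{eqtest}
m(C) \in C \quad \text{and, in case } \dim (C) > 0, \quad m \big( C \setminus \{m(C)\} \big) \neq m(C).
\end{equation}
The name refers to the matching of every other non-empty simplex $C$ with the one obtained by adding or removing $m(C)$, but only condition (\ref{eqtest}) will be used.

\begin{theo}
\label{theolex}
The lexicographic order is a Morse shelling of $\sd(X)$. For every vertex $v$, the words which begin with $v$ and whose tile is critical of index $k$ are in bijection with the unmatched $k$-simplices of $X$ whose greatest vertex is $v$.
\end{theo}

\begin{proof}
Let $w = v_0 \dots v_n$ be a word. Call a position $i \geq 1$ {\it greedy} if $v_i$ is the least vertex $u \notin C_{i-1}$ such that $C_{i-1} \cup \{u\} \in X$. By convention, the position $0$ is not greedy. Set
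$$k = \text{the last position which is not greedy}, \qquad D = \{ i < n \mid v_i > v_{i+1} \}.$$
A position $i \in D$ is not greedy, as $v_{i+1}$ is a smaller choice than $v_i$. Thus $D \subset \{0, \dots, k\}$.

We identify a non-empty face $\{ C_i \mid i \in S \}$ of $w$ with the set $S \subset \{0, \dots, n\}$. Cutting $w$ after each position of $S$ splits it into blocks, followed by a possibly empty tail. The words which contain this face are obtained by permuting the letters within each block and, independently, replacing the tail by any list which completes $C_{\max S}$ to a facet. Hence $w$ is the first of them if and only if its blocks are increasing and all positions in its tail are greedy. The second condition means that $\max S \geq k$. When it holds, $D \subset \{0, \dots, \max S\}$, so that the first one means that $D \subset S$. The tile of $w$ is therefore
$$\big\{ S \subset \{0, \dots, n\} \; \big\vert \; D \subset S, \ S \not\subset \{0, \dots, k-1\} \big\}.$$
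Since $n$ lies neither in $D$ nor in $\{0, \dots, k-1\}$, Lemma \ref{lemmatile} shows that it is a Morse tile. It is critical exactly when $D = \{0, \dots, k-1\}$, and its index is then $k$.

A word whose tile is critical of index $k$ is thus determined by the $k$-simplex $C = C_k$: one lists $C$ in decreasing order $v_0 > \dots > v_k$ and continues greedily. Conversely, the word built in this way from any $k$-simplex $C$ has a critical tile of index $k$ if and only if $k \notin D$ and $k$ is not greedy. Now either $C$ is a facet, or $v_{k+1}$ is the least new vertex that can be added to $C$. So $k \notin D$ if and only if $m(C) = v_k$, that is, $m(C) \in C$. If $k > 0$, then $v_k$ is smaller than all vertices of $C_{k-1}$, so that $k$ is greedy if and only if $m(C \setminus \{v_k\}) = v_k$. The two conditions together amount to (\ref{eqtest}).
\end{proof}

\begin{ex}
Let $X$ be the path with edges $\{a,e\}$ and $\{e,b\}$. If $a<b<e$, the words $ae$, $be$, $ea$, $eb$ have $(D,k) = (\emptyset,0)$, $(\emptyset,0)$, $(\{0\},0)$, $(\{0\},1)$. This gives three critical tiles, of indices $0$, $0$ and $1$. If $a<e<b$, the words $ae$, $ea$, $eb$, $be$ have $(D,k) = (\emptyset,0)$, $(\{0\},0)$, $(\emptyset,1)$, $(\{0\},0)$, and only the first tile is critical.
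\end{ex}

The order of the alphabet may depend on the first letter, in the following sense.

\begin{cor}
\label{corlex}
For every vertex $v$, let $<_v$ be an order obtained from $<$ by permuting among themselves the vertices smaller than $v$. Sort the words by their first letter using $<$, and sort those which begin with $v$ lexicographically using $<_v$. This is a Morse shelling of $\sd(X)$. Its critical tiles of index $k$ are in bijection with the $k$-simplices $C$ of $X$ which are unmatched for $<_v$, where $v$ is the greatest vertex of $C$ for $<$.
\end{cor}

\begin{proof}
The vertices smaller than $v$ are the same for $<$ and for $<_v$. A word which begins with $v$ thus has the same predecessors, and so the same tile, as in the lexicographic order defined by $<_v$ alone. Likewise, having $v$ as greatest vertex means the same for both orders. It remains to apply Theorem \ref{theolex} to each order $<_v$.
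\end{proof}

\subsection{Proof of Theorem \ref{maintheo}}
\label{subsecmain}

We apply Corollary \ref{corlex} to $X = \sd(K)$, whose vertices are the non-empty simplices of $K$. Order them by increasing values of $f$, breaking ties by decreasing dimension and then arbitrarily. For $\theta \subsetneq \tau$, we get
\begin{equation}
\label{eqorder}
\tau < \theta \iff (\theta, \tau) \text{ is a pair}.
\end{equation}
Fix a non-empty simplex $\sigma$ of $K$, of dimension $d$, and call {\it $\sigma$-chain} a chain whose greatest member for $<$ is $\sigma$. It suffices to choose $<_\sigma$ so that there is exactly one unmatched $\sigma$-chain, of dimension $d$, if $\sigma$ is critical, and none otherwise. Here, $m(C)$ is the first simplex for $<_\sigma$ which is comparable with all members of $C$.

\medskip
{\it First case: there is a pair $(\sigma, \tau)$.} Then $\tau < \sigma$, and we define $<_\sigma$ by moving $\tau$ to the front. By (\ref{eqorder}), all members of a $\sigma$-chain $C$ are faces of $\tau$, so that $m(C) = \tau$. Since $C \setminus \{\tau\}$ is again a $\sigma$-chain, $m(C \setminus \{\tau\}) = \tau$ as well. Thus no $\sigma$-chain is unmatched.

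\medskip
{\it Second case: there is no pair $(\sigma, \tau)$.} By (\ref{eqorder}), the simplices which strictly contain $\sigma$ come after $\sigma$, so that all members of a $\sigma$-chain are faces of $\sigma$. Number the vertices of $\sigma$ as $a_0, \dots, a_d$, in such a way that $\theta = \sigma \setminus \{a_0\}$ if there is a pair $(\theta, \sigma)$. Set
$$\sigma_i = \{a_i, \dots, a_d\}, \qquad C^* = \{\sigma_0, \dots, \sigma_d\}, \qquad B_i = \{ \rho \mid a_i \in \rho \subsetneq \sigma_i \}.$$
The sets $C^*, B_0, \dots, B_{d-1}$ are disjoint. By (\ref{eqorder}), the members of all $B_i$ are smaller than $\sigma$, and $C^*$ is a $\sigma$-chain if and only if $\sigma$ is critical. We define $<_\sigma$ by moving $B_0, B_1, \dots, B_{d-1}$ to the front, listed in this order, each one sorted by increasing dimension.

Let $C \neq C^*$ be a $\sigma$-chain. As $C^*$ is a maximal chain of faces of $\sigma$, there is a least $i < d$ such that $\sigma_{i+1} \notin C$. Then $C$ consists of $\sigma_0, \dots, \sigma_i$ and of proper faces of $\sigma_i$. Let $\alpha$ be the largest member of $C$, for inclusion, which does not contain $a_i$, with $\alpha = \emptyset$ if there is none. We claim that
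\begin{equation}
\label{eqm}
m(C) = \alpha \cup \{a_i\} \in B_i.
\end{equation}
Indeed, $\alpha \cup \{a_i\}$ lies in $B_i$ because $\alpha \subsetneq \sigma_{i+1}$. It contains the members of $C$ which miss $a_i$ and is contained in the other ones. No earlier simplex is comparable with all members of $C$: a member of $B_j$ with $j < i$ is not comparable with $\sigma_{j+1} \in C$, and a member of $B_i$ which is comparable with $\alpha$ has to contain $\alpha \cup \{a_i\}$. This proves (\ref{eqm}). Now $C \setminus \{m(C)\}$ is a $\sigma$-chain with the same $i$ and the same $\alpha$, hence with the same value of $m$. Thus $C$ is not unmatched.

It remains to check that $C^*$, which has dimension $d$, is unmatched when $\sigma$ is critical. A simplex comparable with all members of $C^*$ either is one of them, or strictly contains $\sigma$ and comes after it. So $m(C^*) \in C^*$. If $d > 0$, then $m(C^*) \neq \sigma$, so that $C^* \setminus \{m(C^*)\}$ is a $\sigma$-chain. By (\ref{eqm}), its image under $m$ lies in some $B_i$, and therefore differs from $m(C^*)$. This is condition (\ref{eqtest}). \qed

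\begin{rem}
\label{finalremark}
1) The bijection is explicit. The critical tile of a critical face $\sigma$ is that of the word which begins with $\sigma_0, \dots, \sigma_d$, listed in decreasing order for $<$, and continues greedily.

2) The relative version stated in Remark 3.6 of \cite{Wel} follows in the same way. Let $L$ be a subcomplex of $K$ and $f$ a discrete Morse function defined on $K \setminus L$ only. Put the non-empty simplices of $L$ first in the order $<$, and take $<_\sigma$ equal to $<$ for them. The words which begin with such a simplex come first, and they are the facets of the derived neighborhood $N$ of $\sd(L)$ in $\sd(K)$. The argument above is unchanged for $\sigma \notin L$. The remaining words thus give a Morse shelling of $\sd^2(K) \setminus N$ with one critical tile of index $\dim(\sigma)$ for each critical face $\sigma$.

3) Forman's definition \cite{For} takes into account only the pairs of codimension one, and Theorem \ref{maintheo} holds for such functions $f$ too. These pairs are disjoint by Lemma 2.5 of \cite{For}. Let $g(\sigma)$ be the minimum of $f$ over $\sigma$ and the simplices having $\sigma$ as a ridge. Then $g(\theta) = g(\tau) = f(\tau)$ for each such pair $(\theta,\tau)$, and $g=f$ elsewhere. If a non-empty ridge $\rho$ of $\sigma$ is not paired with $\sigma$, then $g(\rho) < g(\sigma)$. This is clear when $g(\sigma) = f(\sigma)$. Otherwise $\sigma$ is paired with some $\tau \supset \sigma$, and the second ridge $\sigma'$ of $\tau$ containing $\rho$ gives $g(\rho) \leq f(\sigma') < f(\tau) = g(\sigma)$. As the pairs are disjoint, $g$ also increases strictly along every inclusion of codimension at least two. Hence $g$ is a discrete Morse function in the sense of \S \ref{subsecprelim}, with the same critical faces as $f$.
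\end{rem}

\end{document}
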